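\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\KO}{\operatorname{KO}}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title{Small resolutions, characteristic numbers and K-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goresky and MacPherson asked which characteristic numbers extend to singular spaces compatibly with small resolutions. Totaro posed the problem for oriented real spaces and suggested the Ochanine elliptic genus as an answer. We solve the oriented problem away from the prime $2$. For Witt spaces only the signature extends, and oriented bordism modulo change of small resolution, made periodic, is real K-homology. The Ochanine genus fails even on real algebraic Witt spaces, where from dimension $20$ on the signature is the only Pontrjagin number that extends. For arbitrary oriented real algebraic sets no Pontrjagin number extends. The bordism-like description of K-homology is proved using transversality.
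\end{abstract}

\maketitle

\section{Introduction}

A resolution $f:M\to X$ is \emph{small} if, for each $r>0$, the points of $X$ whose fiber has dimension at least $r$ form a set of codimension greater than $2r$. If $X$ is a complex variety, or more generally a Witt space, the intersection homology of $X$ is then the homology of $M$. Hence any two small resolutions of $X$ have the same signature. Goresky and MacPherson \cite{GM84} asked which characteristic numbers have this property, and so can be extended to singular spaces compatibly with small resolutions. For complex varieties and projective small resolutions the answer is given by the complex elliptic genus, by work of Totaro \cite{Tot00}, Borisov--Libgober \cite{BL03} and Wang \cite{Wan03}.

In his ICM address \cite{Tot02}, Totaro posed the problem for real analytic spaces and for topological spaces with similar singularities. The unoriented case is treated there and by McTague \cite{McT11}. In the oriented case Totaro announced that the bordism ring modulo real and complex threefold flops is the image of the Ochanine genus. He suggested that this genus should extend to a large class of oriented singular spaces, and Libgober \cite{Lib11} defined it for certain real algebraic varieties. In dimension $4k$ the Ochanine genus consists of $\lfloor k/2\rfloor+1$ independent Pontrjagin numbers. As far as we know, this has remained the best upper bound.

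In this paper we determine the answer away from $2$. Let $I_n$ be the subgroup of the oriented bordism group $\Omega_n$ generated by the differences $[M_0]-[M_1]$ of two small resolutions of one Witt space. We prove in Theorem \ref{thm:witt} that
\[
 I_n\hf=\ker\big(\sigma:\Omega_n\hf\longrightarrow\Z\hf\big)
\]
for every $n$, where $\sigma$ is the signature. The Ochanine genus already fails in dimension $8$, on a space whose singular set consists of two $2$-spheres. More generally, let $\K^s_*(Y)$ be the oriented bordism of a finite complex $Y$ modulo change of small resolution, made periodic and with $2$ inverted. Theorem \ref{thm:K} gives an isomorphism
\[
 \kappa:\K^s_*(Y)\longrightarrow\KO_*(Y)\hf .
\]
Thus small resolutions of Witt spaces lead to K-homology, and not to elliptic homology.

Analytic or algebraic structure does not restore the Ochanine genus. Theorem \ref{thm:alg} shows that it fails on real algebraic Witt spaces whose singular set is a manifold of even codimension. On such spaces the signature is the only invariant Pontrjagin number in all dimensions $n\ge20$. Totaro's setting also allows spaces which are not Witt, such as the real threefold node. Theorem \ref{thm:nonwitt} shows that on the class of all oriented real algebraic sets, and hence of all oriented real analytic spaces, no Pontrjagin number of positive degree is invariant, not even the signature. We leave two points open: the prime $2$, and one possible further number for real algebraic Witt spaces in each of the dimensions $8$, $12$ and $16$.

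Theorem \ref{thm:K} is modeled on work of Albin, Banagl and Piazza \cite{ABP26}. Following Jakob \cite{Jak98}, they describe K-homology away from $2$ by cycles built on oriented manifolds, modulo bordism and vector bundle modification. They evaluate cycles by the signature class, compute Gysin maps by Thom transversality, and reduce the resulting comparison to a point. We use this scheme with change of small resolution as the geometric relation. Transversality shows that the signature class respects the relation, and the computation at a point is the problem of Goresky and MacPherson. Vector bundle modification also appears in our algebraic Witt examples: we realize a K-theoretic Gysin class on $S^6\times B$ by a bundle of such low rank that its projectivization is a small resolution.

Section \ref{sec:small} contains the definitions and the transversality argument. In Section \ref{sec:gen} we construct generators of the bordism ring from small resolutions, and Section \ref{sec:K} deduces the results on Witt spaces. Section \ref{sec:alg} treats real algebraic Witt spaces, and Section \ref{sec:nonwitt} drops the Witt condition.

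\subsection{Notation}
We write $\Omega_*(Y)$ for oriented bordism and $\Omega_*=\Omega_*(\mathrm{pt})$. Topological complex K-theory is $\K^*$ and real K-homology is $\KO_*$. The Sullivan orientation of a closed oriented $n$-manifold is $\Delta(M)\in\KO_n(M)\hf$. The bundle of complex lines in $\xi$ is $\PP(\xi)$. Real algebraic varieties and regular maps are meant in the sense of \cite{BCR98}; a variety need not be affine. We regard $\CP^n$ as the real algebraic set of Hermitian projectors of rank one.

\section{Small resolutions and the Sullivan orientation}\label{sec:small}

\subsection{Small resolutions}
By a \emph{space} of dimension $n$ we mean a closed Whitney stratified subset $X$ of a smooth manifold, with a dense oriented $n$-dimensional stratum $X_\reg$ and with all other strata of codimension at least $2$. Unless stated otherwise, $X$ is compact and lies in a Euclidean space. It is a \emph{Witt space} if the link $L$ of each stratum of odd codimension $2l+1$ satisfies $IH_l^{\bar m}(L;\Q)=0$. This condition does not depend on the stratification \cite{Sie83,GM83}. It holds if all strata have even codimension.

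\begin{defn}
A \emph{small resolution} of $X$ is an oriented $n$-manifold $M$ with a proper surjection $f:M\to X$, smooth as a map to the ambient manifold, such that
\begin{enumerate}
\item $f$ is an orientation preserving diffeomorphism over $X_\reg$;
\item over a stratum of codimension $c>0$, $f$ is a topological fiber bundle whose fiber is a finite polyhedron of dimension less than $c/2$.
\end{enumerate}
It is \emph{algebraic} if $X$ is a real algebraic set, $M$ is a nonsingular real algebraic variety, and $f$ is regular and is biregular over the Zariski open set $X_\reg$.
\end{defn}

The next lemma is essentially \cite[\S6.2]{GM83}. We include the argument because strata of odd codimension are allowed.

\begin{lemma}\label{lem:IC}
Let $f:M\to X$ be a small resolution of a Witt space, not necessarily compact. Then the rational intersection form of $M$ is isomorphic to the form on the intersection homology of $X$, both taken with compact supports.
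\end{lemma}

\begin{proof}
The complex $A=Rf_*\Q$ is constructible. Let $i$ be the inclusion of a stratum of codimension $c>0$, and $j$ the inclusion of the union of the strata of smaller codimension. The fibers over the stratum have dimension at most $\bar n(c)=\lfloor(c-1)/2\rfloor$. So $i^*A$ lies in degrees $\le\bar n(c)$ and, by Poincar\'e duality on $M$, $i^!A$ lies in degrees $\ge c-\bar n(c)=\bar m(c)+2$. Along the stratum, $A\to Rj_*j^*A$ is therefore bijective on cohomology sheaves in degrees $\le\bar m(c)$ and injective in degree $\bar m(c)+1$.

Assume inductively that $j^*A$ is the lower middle intersection complex. If $c$ is even, then $\bar n(c)=\bar m(c)$. If $c$ is odd, then $Rj_*j^*A$ vanishes along the stratum in degree $\bar m(c)+1$ by the Witt condition, and hence so does $A$. In both cases $A$ satisfies Deligne's axioms along the stratum. Thus $A$ is the intersection complex. Its self-duality is determined by its restriction to $X_\reg$, where it is given by the orientation.
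\end{proof}

\subsection{Invariance through transversality}
We recall two results of Sullivan; see \cite{Sul71}, \cite[Chapter 4]{MM79} and \cite[\S3]{ABP26}. First, $[M,g]\mapsto g_*\Delta(M)$ is a multiplicative transformation of homology theories. For a finite complex $Y$ it induces an isomorphism
\begin{equation}\label{eq:CF}
 \Omega_{i+4*}(Y)\otimes_{\Omega_*}\Z\hf\cong\KO_i(Y)\hf,\qquad i\in\Z/4,
\end{equation}
where $\Omega_*$ acts on $\Z\hf$ by the signature. Second, an element of $\KO^{4k}(Y,Y')\hf$, for a finite pair, is determined by its pairings with the Sullivan classes of oriented manifolds and oriented $\Z/l$-manifolds, $l$ odd, mapping to $(Y,Y')$.

\begin{prop}\label{prop:inv}
If $f_0:M_0\to X$ and $f_1:M_1\to X$ are small resolutions of a Witt space of dimension $n$, then
\[ f_{0*}\Delta(M_0)=f_{1*}\Delta(M_1)\quad\text{in}\quad\KO_n(X)\hf. \]
\end{prop}

\begin{proof}
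We may assume $X\subset\R^{n+4k}$. Let $N$ be a compact smooth neighborhood of $X$ which retracts to $X$. It suffices to prove the equality in
\[ \KO_n(N)\hf\cong\KO^{4k}(N,\partial N)\hf. \]
Let $g:(P,\partial P)\to(N,\partial N)$ be an oriented manifold or $\Z/l$-manifold. By Thom's theorem we may make $g$, and its restriction to the Bockstein, transverse to $f_0$, to $f_1$ and to the strata of $X$. Since $\Delta$ is multiplicative, the pairing of $f_{i*}\Delta(M_i)$ with $g$ is the signature of the fiber product $P\times_NM_i$. For a $\Z/l$-manifold this means the signature modulo $l$ of the manifold obtained by cutting along the Bockstein.

Let $P^\circ$ be the complement in $P$ of the boundary and the Bockstein. Then $X'=g^{-1}(X)\cap P^\circ$ has the same links as $X$, so it is Witt. The projections $P^\circ\times_NM_i\to X'$ have the same fibers as $f_i$, over strata of the same codimensions. They are thus small resolutions, and Lemma \ref{lem:IC} shows that the two signatures agree.
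\end{proof}

\section{Generators of the bordism ring from small resolutions}\label{sec:gen}

The product of a small resolution with a closed oriented manifold is again a small resolution. So $I_*$ is an ideal of $\Omega_*$, and by Lemma \ref{lem:IC} it lies in the kernel of $\sigma$. In this section we show that it contains a polynomial generator of $\Omega_*\hf$ in every dimension $4k\ge8$.

For a closed oriented $4k$-manifold $M$ with total Pontrjagin class $\prod(1+t_j^2)$, put $s(M)=\langle\sum t_j^{2k},[M]\rangle$. Let $d_k=p$ if $2k+1$ is a power of the prime $p$, and $d_k=1$ otherwise. By the theorem of Milnor and Novikov \cite[Chapter IX]{Sto68}, $s(M)$ is divisible by $d_k$, and
\begin{equation}\label{eq:MN}
 \Omega_*\hf=\Z\hf[x_1,x_2,\dots]
\end{equation}
for any classes $x_k\in\Omega_{4k}$ such that $|s(x_k)|/d_k$ is a power of $2$. We call such a class a \emph{generator}. One may take $x_1=[\CP^2]$.

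Let $\xi$ be a sum of $r\ge2$ line bundles, with Chern classes $y_1,\dots,y_r$, over a compact complex manifold $B$ of complex dimension $b=2k-r+1$. Then
\begin{equation}\label{eq:s}
 s(\PP(\xi))=\sum_{i=1}^r\big\langle h_b(y_i-y_1,\dots,y_i-y_r),[B]\big\rangle,
\end{equation}
where $h_b$ is the complete symmetric polynomial of degree $b$. Indeed, $TB$ does not contribute since $b<2k$. The stable vertical tangent bundle has Chern roots $t_i=c_1(\mathcal O(1))+y_i$, and $\prod_j(t_i-(y_i-y_j))=0$. So the fiber integral of $t_i^{2k}$ is the $i$-th polynomial in \eqref{eq:s}.

\subsection{Complex flops}
The construction in this subsection is Totaro's \cite{Tot00}. Its conclusion also follows from the result announced in \cite{Tot02}; we give a proof for completeness.

Let $A$ and $A'$ be algebraic bundles of rank two over a complex projective manifold $B$, and put
\[ X=\{[w:t]\in\PP(A\otimes A'\oplus\C):\operatorname{rank}w\le1\}. \]
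The singular set $\{w=0\}\cong B$ has real codimension $6$. Let $M_0$ consist of the pairs $(\ell,[w:t])$ with $\ell\in\PP(A)$ and $w\in\ell\otimes A'$, and define $M_1$ by exchanging $A$ and $A'$. These are algebraic small resolutions with exceptional fiber $\CP^1$.

Choose Hermitian metrics. The preimages of $\{|w|\le|t|\}$ are
\[ N_0=(S(A)\times_BD(A'))/S^1,\qquad N_1=(D(A)\times_BS(A'))/S^1, \]
where $S^1$ acts with weights $1$ and $-1$. The complements agree, so
\begin{equation}\label{eq:flop}
 [M_0]-[M_1]=[N_0\cup_\partial-N_1]=\pm[\PP(A\oplus\overline{A'})].
\end{equation}

\begin{prop}\label{prop:flops}
For $k\ge3$, some integral combination $x_k$ of the classes \eqref{eq:flop} is a generator.
\end{prop}

\begin{proof}
Put $m=2k$. For $i+j=m-3$ take $B=\CP^i\times\CP^j$, $A=\mathcal O(1,0)\oplus\mathcal O(0,1)$ and $A'=\C^2$. By \eqref{eq:s}, the number $s_i=s(\PP(A\oplus\C^2))$ is the coefficient of $a^ib^j$ in
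\[ h_{m-3}(a,a,a-b)+h_{m-3}(b,b,b-a)+2h_{m-3}(-a,-b). \]
The expansion $(1-a)^{-2}(1-a+b)^{-1}=\sum_j(-b)^j(1-a)^{-j-3}$ gives
\[ s_i=c_{i+2}-c_i-2,\qquad c_i=(-1)^i\binom{m-1}{i},\qquad 0\le i\le m-3. \]
In particular
\[ s_0=\frac{(m+1)(m-4)}2,\qquad s_2=\frac{(m-1)(m-6)}{12}\,s_0-(m+1). \]

Let $q$ be a power of an odd prime $p$ dividing all $s_i$. If $p\nmid m-4$, the first identity gives $q\mid m+1$. If $p\mid m-4$, then $(m-1)(m-6)/12$ is $p$-integral, and the second identity gives $q\mid m+1$. Thus $c_0=1$ and $c_1\equiv2$ modulo $q$, and inductively $c_i\equiv i+1$ for $i\le m-1$. Consequently
\[ (1-t)^{m+1}\equiv(1-t)^2\sum_{i=0}^{m-1}(i+1)t^i\equiv1-t^{m+1}\pmod q. \]
So $q$ divides the greatest common divisor of the $\binom{m+1}{i}$ with $0<i<m+1$, which is $d_k$. Hence $\gcd(s_i)/d_k$ is a power of $2$.
\end{proof}

\subsection{The generator in dimension eight}
Flops give no generator in dimension $8$, and this is why they leave the Ochanine genus invariant. We obtain one by cutting the fibers of a bundle along the middle level of a Morse function. This is a fiberwise version of the classical splittings of manifolds below the middle dimension; compare \cite{Win73}.

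Let $W=(S^3\times S^3\times S^5)/T^3$, where
\[ (t_1,t_2,t_3)\cdot(z,a,b)=\big(t_1z,\;t_2a,\;(t_3b_0,\,t_1t_2t_3b_1,\,t_3b_2)\big). \]
This is $\PP(\mathcal O(1,1)\oplus\C^2)$ over $\CP^1\times\CP^1$. With $y=c_1(\mathcal O(1,1))$, formula \eqref{eq:s} gives
\[ s(W)=\langle3y^2+2y^2,[\CP^1\times\CP^1]\rangle=10. \]
Since $d_2=5$, the class $x_2=[W]$ is a generator.

\begin{prop}\label{prop:eight}
There is an $8$-dimensional Witt space, with singular set $S^2\sqcup S^2$, which has both $W$ and a null-bordant manifold as small resolutions. In particular $x_2\in I_8$.
\end{prop}

\begin{proof}
Let $\pi:W\to\CP^1=S^2\subset\R^3$ send $(z,a,b)$ to $[z]$. Let $F_t$ be the flow on $W$ which fixes $z$ and replaces $a$ and $b$ by the unit vectors in the directions of
\[ (a_0,e^ta_1)\quad\text{and}\quad(b_0,e^tb_1,e^{2t}b_2). \]
It preserves the fibers of $\pi$. Put $\mu=|a_1|^2+|b_1|^2+2|b_2|^2$. The derivative of $\mu$ along the flow is twice the sum of the variances of the probability distributions $(|a_i|^2)$ on $\{0,1\}$ and $(|b_j|^2)$ on $\{0,1,2\}$. It is positive unless $a$ and $b$ each have a single nonzero coordinate, and at such points $\mu$ is an integer. Hence $L=\mu^{-1}(3/2)$ is a closed hypersurface transverse to the flow, and $\pi|_L$ is a submersion onto $S^2$.

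As $t\to+\infty$, the function $\mu\circ F_t$ tends to $\max\{i:a_i\ne0\}+\max\{j:b_j\ne0\}$. As $t\to-\infty$, it tends to the sum of the minima. The orbits which miss $L$ therefore fill the two disjoint closed sets
\[ E_0=\{a_1=b_2=0\}\cup\{b_1=b_2=0\},\qquad E_1=\{a_0=b_0=0\}\cup\{b_0=b_1=0\}. \]
Each is a bundle over $S^2$ with fiber $S^2\vee S^2$. The map $(\ell,\theta)\mapsto F_\theta(\ell)$ identifies $L\times\R$ with $W\setminus(E_0\cup E_1)$. By continuity of the flow, $\theta\to-\infty$ near $E_0$ and $\theta\to+\infty$ near $E_1$.

Choose an embedding $e:L\to S^{N-1}\subset\R^N$, and let
\[ X=\{(\pi(\ell),\,e(\ell)\sin\alpha,\,\cos\alpha):\ell\in L,\ 0\le\alpha\le\pi\} \]
be the fiberwise suspension of $L$. Near the two spheres $S^2\times\{(0,\pm1)\}$ it is a smooth family of straight cones, so it is Whitney stratified by these spheres and their complement. The spheres have codimension $6$, so $X$ is Witt.

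Choose a diffeomorphism $\alpha:\R\to(0,\pi)$ which equals $e^{-\theta^2}$ for $\theta\ll0$ and $\pi-e^{-\theta^2}$ for $\theta\gg0$. Define $f:W\to X$ by
\[ f(\ell,\theta)=(\pi(\ell),\,e(\ell)\sin\alpha(\theta),\,\cos\alpha(\theta)), \]
and by $f(x)=(\pi(x),0,(-1)^i)$ for $x\in E_i$. We claim that $f$ is smooth. Since $W$ is compact, each derivative of $F_t$ grows at most exponentially in $|t|$. Since $L$ is compact, each derivative of the functions $\ell$ and $\theta$ on $W\setminus(E_0\cup E_1)$ then grows at most exponentially in $|\theta|$. So all derivatives of positive order of the last two components of $f$ tend to zero at $E_0\cup E_1$, which proves the claim. The exceptional fibers have dimension $2<6/2$. Thus $f$ is a small resolution, once $X$ is oriented by $W$.

Now glue two copies of $W\setminus E_1$, with opposite orientations, along $L\times\R$ by $(\ell,\theta)\mapsto(\ell,-\theta)$. The result $W'$ is the double of $\{\mu\le3/2\}$, so it bounds. It is the union of $L\times\R$ and two copies of $E_0$. The same formulas define a small resolution $W'\to X$.
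\end{proof}

\begin{remark}
From $s(W)=10$ and $\sigma(W)=0$ we get $p_1^2[W]=14$ and $p_2[W]=2$. So the two resolutions have $\widehat A$-genus $1/64$ and $0$. The $\widehat A$-genus is a specialization of the Ochanine genus.
\end{remark}

\section{Bordism-like description of K-homology by small resolutions}\label{sec:K}

We begin with the computation at a point.

\begin{thm}\label{thm:witt}
For every $n$, the group $I_n\hf$ is the kernel of the signature on $\Omega_n\hf$. Hence a homomorphism from $\Omega_n$ to a $\Z\hf$-module takes equal values on any two small resolutions of every $n$-dimensional Witt space if and only if it factors through the signature.
\end{thm}

\begin{proof}
In \eqref{eq:MN} take $x_1=[\CP^2]$ and the generators $x_k\in I_{4k}$, $k\ge2$, of Propositions \ref{prop:flops} and \ref{prop:eight}. Then
\[ (x_2,x_3,\dots)\subset I_*\hf\subset\ker\sigma. \]
The quotient by the first ideal is $\Z\hf[x_1]$, and on it the signature is injective in each degree.
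\end{proof}

For a finite complex $Y$ and $i\in\Z/4$, let $\K^s_i(Y)$ be the quotient of $\Omega_{i+4*}(Y)\hf$ by the following relations:
\begin{enumerate}
\item \emph{Periodicity}: $[M\times\CP^2,g\circ\mathrm{pr}_1]=[M,g]$.
\item \emph{Change of small resolution}: $[M_0,g\circ f_0]=[M_1,g\circ f_1]$, whenever $f_0$ and $f_1$ are small resolutions of a Witt space $X$ and $g:X\to Y$ is continuous.
\end{enumerate}

\begin{thm}\label{thm:K}
The assignment $\kappa[M,g]=g_*\Delta(M)$ induces a natural isomorphism
\[ \kappa:\K^s_*(Y)\longrightarrow\KO_*(Y)\hf. \]
\end{thm}

\begin{proof}
It respects the first relation by \eqref{eq:CF} and the second by Proposition \ref{prop:inv}. If $V$ is a closed oriented $4k$-manifold, then $[V]-\sigma(V)[\CP^2]^k$ lies in $I_{4k}\hf$ by Theorem \ref{thm:witt}. Multiplying the spaces and resolutions involved by $M$, we find
\[ [M\times V,g\circ\mathrm{pr}_1]=\sigma(V)[M,g]\quad\text{in}\quad\K^s_*(Y). \]
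Thus the left hand side of \eqref{eq:CF} maps onto $\K^s_i(Y)$. The composite of this surjection with $\kappa$ is the isomorphism \eqref{eq:CF}, so $\kappa$ is an isomorphism.
\end{proof}

\begin{remark}
By \cite{ABP25}, the inverse of the second Adams operation followed by complexification takes $\Delta(M)$ to the normalized class of the signature operator of $M$. In this sense $\kappa$ is given by the signature operator, as is the map of the same name in \cite{ABP26}.
\end{remark}

\section{Vector bundle modification and real algebraic Witt spaces}\label{sec:alg}

The maps in Proposition \ref{prop:eight} are smooth but not analytic. We now consider real algebraic sets $X$ for which $X\setminus X_\reg$ is nonsingular of even codimension, and has a neighborhood which is topologically a bundle of cones on closed manifolds. Such an $X$ is Witt. Let $I^\alg_n\subset I_n$ be generated by the differences of algebraic small resolutions of these spaces. It contains the flops \eqref{eq:flop}. Taking products with complex projective spaces shows that $I^\alg_*\otimes\Q$ is an ideal.

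\begin{thm}\label{thm:alg}
The Ochanine genus does not vanish on $I^\alg_{16}$. For $n\notin\{8,12,16\}$, the space $I^\alg_n\otimes\Q$ is the kernel of the signature on $\Omega_n\otimes\Q$. In the three remaining dimensions it has codimension at most one in this kernel.
\end{thm}

The proof takes up this section. We first make certain clutching functions regular, then build resolutions from them, and finally compute their genera.

\subsection{Regular clutching functions}
An \emph{algebraic Hermitian bundle} on a compact real algebraic set $T$ is the image of a regular family of Hermitian projectors of $\C^N$. The use of the Cayley transform in the next proof is in the spirit of \cite{BK22}.

\begin{lemma}\label{lem:stable}
Let $u$ be a continuous unitary automorphism of an algebraic Hermitian bundle $\xi$ on $T$. If its class in $\K^1(T)$ is represented by a regular map to a unitary group, then $u$ is homotopic to a regular unitary automorphism of $\xi$.
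\end{lemma}

\begin{proof}
After enlarging $N$, the automorphism $u\oplus1$ of $\xi\oplus\xi^\perp=\C^N$ is homotopic to a regular map $U_0:T\to U(N)$. Subdividing the homotopy, we can write
\[ u\oplus1=U_0\prod_j(1+iH_j)(1-iH_j)^{-1} \]
with finitely many continuous Hermitian matrix functions $H_j$. Approximating them by polynomial ones gives a regular map $U:T\to U(N)$ as close to $u\oplus1$ as we wish.

Write $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with respect to $\xi\oplus\xi^\perp$. Then $1+d$ is invertible, and $u'=a-b(1+d)^{-1}c$ is regular and close to $u$. For $x\in\xi$ put $y=-(1+d)^{-1}cx$. Then $U(x,y)=(u'x,-y)$, so $|u'x|=|x|$. Thus $u'$ is unitary. Being close to $u$, it is homotopic to $u$.
\end{proof}

From now on $B=\CP^b$ and $\xi=\mathcal O(1)\oplus\mathcal O(1)\oplus\mathcal O(-2)$. Every $\mathcal O(j)$ is an algebraic Hermitian bundle, by taking tensor powers of the tautological projector or of its conjugate. We also write $\xi$ for its pullbacks to products with $B$.

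\begin{lemma}\label{lem:rho}
There is a regular unitary automorphism $\rho$ of $\xi$ over $(\R^6\setminus0)\times B$ whose restriction to $S^5\times\{\mathrm{pt}\}$ is nonzero in $\pi_5(U(3))=\Z$.
\end{lemma}

\begin{proof}
Let $\mathcal G_j$ be the group of continuous unitary automorphisms of $\xi|_{\CP^j}$. Restriction $\mathcal G_j\to\mathcal G_{j-1}$ is a fibration whose fiber is the $2j$-fold loop space of $U(3)$. The group $\pi_{4+2j}(U(3))$ is finite, so $\pi_5(\mathcal G_j)\to\pi_5(\mathcal G_{j-1})$ has finite cokernel. Hence there is a continuous unitary automorphism $u$ of $\xi$ over $S^5\times B$ which is nonzero in $\pi_5(\mathcal G_0)=\pi_5(U(3))$.

Clifford multiplication gives a polynomial map $\eta:S^5\to U(4)$ which generates $\K^1(S^5)$ \cite{ABS64}. By the K\"unneth theorem, $\K^1(S^5\times B)$ is generated by the products of $[\eta]$ with the bundles $\mathcal O(j)$. If $p$ is the projector of $\mathcal O(j)$, this product is represented by the regular map $\eta\otimes p+1\otimes(1-p)$. So every class has a regular representative, and by Lemma \ref{lem:stable} we may take $u$ to be regular.

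Fix a unit vector $e\in\R^6$. The regular map
\[ \gamma:\R^6\setminus0\to S^5,\qquad\gamma(v)=e-2\langle e,v\rangle v/|v|^2, \]
has degree $\pm2$ on $S^5$. Put $\rho=(\gamma\times\mathrm{id})^*u$.
\end{proof}

\subsection{The two resolutions}
Write the points of $S^6$ as $(v,t)\in\R^6\oplus\R$, and put
\[ Y=S^6\times B,\qquad Y_\pm=\{t\ne\mp1\},\qquad Z=\{v=0\}. \]
Glue $\xi|_{Y_-}$ to $\xi|_{Y_+}$ by $\rho$ to obtain a bundle $\xi'$ of rank three on $Y$. The manifold $Y$ is the sphere bundle used in the vector bundle modification of $B$ by $\R^6$. The class $[\xi']-[\xi]$ vanishes on $Y_-$, so it is the Gysin image of some $x\in\K^0(B)$ under the section $t=1$. By Lemma \ref{lem:rho}, $x$ has nonzero rank. If $\omega$ generates $H^6(S^6;\Z)$, then $\operatorname{ch}\xi'=\operatorname{ch}\xi\pm\omega\operatorname{ch}x$. With $y=c_1(\mathcal O(1))$ this gives
\begin{equation}\label{eq:chern}
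 c_1(\xi')=0,\qquad c_2(\xi')=-3y^2,\qquad c_3(\xi')=-2y^3+\nu_b\,\omega,\qquad\nu_b\ne0.
\end{equation}

\begin{prop}\label{prop:V}
The class of $V_b=\PP(\xi')$ lies in $I^\alg_{2b+10}$.
\end{prop}

\begin{proof}
Regard lines as Hermitian projectors $p$ of rank one. Then $V_b$ is the nonsingular compact variety obtained by gluing $\PP(\xi|_{Y_-})$ to $\PP(\xi|_{Y_+})$ by the biregular map $p\mapsto\rho p\rho^*$.

On $Y\setminus Z$ write $\rho=A/Q$, where $A$ is a polynomial matrix and $Q$ is a real polynomial without zeros there \cite[\S3.2]{BCR98}. After multiplying by $|v|^2$ we may assume that $A$ and $Q$ vanish on $Z$. Put $h=Q^2$ and
\[ X=\{(z,w):z\in Y,\ w=w^*\in\operatorname{End}(\xi_z),\ w^2=h(z)w,\ \operatorname{tr}w=h(z)\}. \]
This is a compact real algebraic set. Over $Y\setminus Z$ the equations say that $w/h$ is a projector of rank one, and over $Z$ they say that $w=0$. So the regular map
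\[ f_0:S^6\times\PP(\xi|_B)\to X,\qquad f_0(z,p)=(z,h(z)p), \]
is biregular over $Y\setminus Z$ and collapses the fibers $\CP^2$ over $Z$. Thus $Z$ has codimension $10$ in $X$, and has a neighborhood which is a bundle of cones on $S^5\times\CP^2$. Choose a semialgebraic Whitney stratification with $X_\reg=X\setminus Z$.

Define $f_1:V_b\to X$ by $(z,hp)$ over $Y_+$ and by $(z,ApA^*)$ over $Y_-$. The two formulas agree under the gluing, because $ApA^*=h\,\rho p\rho^*$. So $f_1$ is regular, is biregular over $Y\setminus Z$, and collapses the fibers over $Z$. Both maps induce the orientation given by $Y$ and the complex fibers. Since $4<10/2$, both are small resolutions. Finally, $S^6\times\PP(\xi|_B)$ bounds.
\end{proof}

\subsection{The Ochanine genus of the resolutions}
The Ochanine genus $\varphi$ has characteristic series $x\,g(x)$, where
\[ g(x)=x^{-1}+q_1x+q_2x^3+q_3x^5+\cdots,\qquad (g')^2=g^4-2\delta g^2+\varepsilon. \]
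Here $\delta=3q_1$ and $\varepsilon=7q_1^2-10q_2$, so we use $q_1$ and $q_2$ as parameters, of degrees $4$ and $8$. The equation $g''=2g^3-2\delta g$ gives
\begin{equation}\label{eq:q}
\begin{gathered}
 7q_3=q_1^3+3q_1q_2,\qquad 42q_4=q_1^4+10q_1^2q_2+7q_2^2,\\
 11q_5=q_1q_4+2q_2q_3+q_1^2q_3+q_1q_2^2.
\end{gathered}
\end{equation}
The signature is the specialization $g=\coth x$, that is, $q_1=1/3$ and $q_2=-1/45$. In each degree its kernel consists of the multiples of
\[ D=q_1^2+5q_2. \]

\begin{lemma}\label{lem:genus}
The elements $\varphi(V_3)$ and $\varphi(V_5)$ generate the ideal $D\cdot(q_1^2-q_2,\;q_1^3)$ of $\Q[q_1,q_2]$.
\end{lemma}

\begin{proof}
Let $y_1,y_2,y_3$ be the Chern roots of $\xi'$, and put $a_1=y_1-y_2$, $a_2=y_2-y_3$, $a_3=y_3-y_1$. Since $c_1(\xi')=0$, the elementary symmetric functions of the $a_i$ satisfy
\[ e_1=0,\qquad e_2=3c_2(\xi'),\qquad e_3^2=-4c_2(\xi')^3-27c_3(\xi')^2. \]
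The fiber integral of the $\varphi$-class of the vertical tangent bundle of $\PP(\xi')$ is
\[ \Phi=\sum_i\prod_{j\ne i}g(y_j-y_i)=\frac12\sum_ig(a_i)^2-\frac12\Big(\sum_ig(a_i)\Big)^2. \]
This is a power series in $e_2$ and $e_3^2$. Let $\Phi_0$ and $\Phi_1$ be the coefficients of $e_3^2$ and $e_2e_3^2$. The power sums $p_j=\sum a_i^j$ that we need are
\begin{gather*}
 p_{-1}=e_2/e_3,\quad p_{-2}=e_2^2/e_3^2,\quad p_1=0,\quad p_3=3e_3,\quad p_5=-5e_2e_3,\quad p_7=7e_2^2e_3,\\
 p_6=3e_3^2-2e_2^3,\qquad p_8=2e_2^4-8e_2e_3^2,\qquad p_9=3e_3^3-9e_2^3e_3.
\end{gather*}
The coefficients of $x^6$ and $x^8$ in $g^2$ are $2q_4+2q_1q_3+q_2^2$ and $2(q_5+q_1q_4+q_2q_3)$. Substituting, and then using \eqref{eq:q}, we obtain
\begin{align*}
 \Phi_0&=3(q_4+q_1q_3-q_2^2)=\tfrac12\,D\,(q_1^2-q_2),\\
 \Phi_1&=-11q_5-8q_1q_4+7q_2q_3=-\tfrac1{14}\,D\,q_1(5q_1^2+q_2).
\end{align*}

The $\varphi$-class of $TY$ is $1+(b+1)q_1y^2+\cdots$. By \eqref{eq:chern}, the part of $\Phi$ divisible by $\omega$ is
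\[ 108\,\nu_b\,\omega y^3\,(\Phi_0-9\Phi_1y^2+\cdots). \]
Multiplying and evaluating on $[Y]$ gives
\[ \varphi(V_3)=108\,\nu_3\,\Phi_0,\qquad\varphi(V_5)=108\,\nu_5\,(6q_1\Phi_0-9\Phi_1). \]
It remains to note that $q_1(5q_1^2+q_2)\equiv6q_1^3$ modulo $q_1^2-q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We have just seen that $\varphi(V_3)\ne0$, and $V_3$ has dimension $16$. The map $\varphi:\Omega_*\otimes\Q\to\Q[q_1,q_2]$ is onto, since $\varphi(\CP^2)=3q_1$ and $\varphi(\CP^4)=10q_1^2+5q_2$. By Ochanine's theorem \cite{Och87}, it vanishes on $\PP(\zeta)$ for every complex bundle $\zeta$ of even rank over a closed oriented manifold. So it kills the generators $x_3,x_4,\dots$ of Proposition \ref{prop:flops}, and by counting dimensions these generate its kernel. Hence $\ker\varphi\subset I^\alg_*\otimes\Q$.

By Proposition \ref{prop:V} and Lemma \ref{lem:genus}, the kernel of the signature modulo $I^\alg_*\otimes\Q$ is therefore a quotient of
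\[ (D)\big/\,D\cdot(q_1^2-q_2,\;q_1^3). \]
This space has the basis $D$, $Dq_1$, $Dq_1^2$, in degrees $8$, $12$ and $16$.
\end{proof}

\section{The non-Witt case}\label{sec:nonwitt}

We finally allow arbitrary spaces, as in \cite{Tot02}. The singular set of our example has codimension three, like that of a family of real threefold nodes.

\begin{thm}\label{thm:nonwitt}
For $n>0$, the module $\Omega_n\hf$ is generated by the differences of algebraic small resolutions of compact oriented real algebraic sets. In particular, no nonzero linear combination of Pontrjagin numbers of positive degree is compatible with all such resolutions.
\end{thm}

The proof rests on an instance of the algebraic blowing down of Akbulut and King \cite{AK81}.

\begin{prop}\label{prop:CP}
For each $m\ge2$ there is a real algebraic set which has both $\CP^m$ and $-\CP^m$ as algebraic small resolutions.
\end{prop}

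\begin{proof}
Represent the points of $\CP^m$ by unit vectors $(z_0,z',z_m)$ with $z'\in\C^{m-1}$. The semialgebraic set of Hermitian matrices
\[ C=\{z'z'^*:|z'|\le1\} \]
has dimension $k=2m-3$. By Noether normalization there is a linear map to $\R^k$ with finite fibers on $C$. The image of $C$ has dimension $k$, so after an affine change of coordinates it contains $[-1,1]^k$. Compose with $t\mapsto((1+it)/(1-it))^2$ in each coordinate. This gives a regular map $\psi$ to the torus $T^k$ which has finite fibers on $C$ and satisfies $\psi(C)=T^k$.

Let $\Sigma=\{(s,w)\in\R\times\C^m:|w|^2=s(1-s)\}$, a sphere of dimension $2m$. Define the regular map
\[ f:\CP^m\to\Sigma\times T^k,\qquad f(z)=\big(|z_0|^2,\ (\bar z_0z',\bar z_0z_m),\ \psi(z'z'^*)\big). \]
Its component in $\Sigma$ sends the hyperplane $\{z_0=0\}$ to the origin and is biregular elsewhere, with inverse $(s,w)\mapsto[s:w]$. Writing $w=(w',w_m)$, the image of $f$ is therefore
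\[ X=\big\{(s,w,\psi(w'w'^*/s)):(s,w)\in\Sigma\setminus0\big\}\ \cup\ (\{0\}\times T^k). \]
The first set is the graph of a regular map on $\Sigma\setminus0$, so $X$ is Zariski closed in $\Sigma\times T^k$.

The torus has codimension $3$ in $X$, and the fibers over it are finite unions of circles and points. By Hardt's triviality theorem \cite[Chapter 9]{BCR98}, there is a Whitney stratification, with the graph as $X_\reg$, over whose strata $f$ is trivial. Since $1<3/2$, the map $f$ is an algebraic small resolution.

The reflection $r:w_m\mapsto\bar w_m$ preserves $X$, fixes the torus pointwise, and reverses the orientation of $X_\reg\cong\Sigma\setminus0$. So $r\circ f$ is an algebraic small resolution with source $-\CP^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonwitt}]
As generators in \eqref{eq:MN} take $[\CP^2]$, $[\CP^4]$ and the classes of Proposition \ref{prop:flops}. By Proposition \ref{prop:CP} and \eqref{eq:flop}, twice each of them is a combination of differences of algebraic small resolutions. Each is also a combination of complex projective manifolds. Taking products, we see that twice every nonconstant monomial in the generators is a combination of such differences.
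\end{proof}

\begin{remark}
For $m=2$, and with $\psi$ omitted, $X$ is obtained from $\CP^2$ by collapsing the circles of latitude of a line. It is $\R^4$ compactified by an interval, and the link along the open interval is a $2$-torus. The direct images of the constant sheaf under $f$ and $r\circ f$ are self-dual complexes lying between the two middle perversities, with signatures $1$ and $-1$. Thus the signature can depend on the Lagrangian structure when a stratum of odd codimension is not closed, and the independence statement of \cite{Ban06} needs a further hypothesis. That statement is not used in this paper.
\end{remark}

\end{document}
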